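# Identical Bridges and the Chapman–Kolmogorov Identity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Consider two Markov processes with strictly positive dual transition densities. A theorem of Fitzsimmons says that if their bridges of one fixed length from $x$ back to $x$ agree for every $x$, then one process is the $h$-transform of the other by a positive eigenfunction. We give a short proof, with the original hypotheses and the full conclusion. The eigenfunction is read off from the midpoint of a single bridge. The two-dimensional distributions of the bridges, Fubini's theorem and the Chapman–Kolmogorov identity then replace the space-time potential theory of the original proof. The same computation gives the companion theorem, in which the densities are separately continuous and only one bridge is shared.

*Running Title:* Identical Bridges

*Key words and phrases.* Markov bridge, $h$-transform, Chapman–Kolmogorov identity.

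*2020 AMS Subject classification.* Primary: 60J25; secondary: 60J35.

## 1. Introduction

Let $X=(X_t,P^x)$ and $Y=(Y_t,Q^x)$ be time-homogeneous Markov processes in a space $E$. Write $P^{x,y}_t$ and $Q^{x,y}_t$ for the laws of their bridges of length $t$ from $x$ to $y$. If the law of $Y$ is obtained by weighting that of $X$ with $e^{-\lambda t}\psi(X_t)/\psi(X_0)$, then the bridges agree, because the weight sees only the ends of the path.

Benjamini and Lee [BL97] found a converse when $X$ is real Brownian motion and $Y$ is Brownian motion with a bounded $C^2$ drift $\mu$. They showed that if $P^{x,x}_t=Q^{x,x}_t$ for all $x$ and $t$, then $\mu$ is constant or of the form $k\tanh(kx+c)$. Fitzsimmons [F98] proved the converse for general processes. His results are Theorems (1.5) and (1.9) below, and our purpose is to prove them more simply.

The difficulty lies in the null sets. Equality of two laws gives an identity between densities only almost everywhere, whereas the theorems concern every starting point. The distinction is real: in [F98; (1.19)] two processes have the same bridges between all points but one, and different bridges from that point. The proof in [F98] removes the null sets by means of the fine topologies of space-time processes. It uses time reversal of bridges, a fine continuity lemma for bridge expectations, and Kunita's representation of the density process as a multiplicative functional. We know of no other proof in this generality.

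We use none of these tools. Instead we normalize the ratio of the two transition densities at the outset, after which the theorems assert that this ratio is constant in space. One common bridge makes it constant almost everywhere. The bridge from $x$ to $x$ makes it almost everywhere constant on the row and on the column through $x$. The Chapman–Kolmogorov identity computes each individual value from one row and one column, so no exceptional point remains.

Several ingredients are borrowed. The midpoint comparison of the reference measures, the ratio that defines $\psi$, and formula (2.10) all occur in [F98; §3]. The link between shared bridges and densities of product form goes back to Jamison [J74]; see [LRZ14] for a measure-theoretic account. Recovering a function from products around closed paths through a base point is the idea of Kolmogorov's reversibility criterion [K36], and closed paths enter the description of walks on graphs with the same bridges in [CL15]. Improving almost-everywhere identities by integrating against a transition density is a standard device, familiar from the construction of such densities [W86]. What we add is the arrangement that lets these elementary steps carry the whole proof.

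The setting is that of [F98]. The space $E$ is homeomorphic to a Borel subset of a compact metric space. Both $X$ and $Y$ are Borel right processes with cadlag paths and infinite lifetime [S88]; in particular $P^x(X_0=x)=1$. All processes are realized by the coordinate maps $X_t$ on the space of cadlag paths, and $\mathcal F_t:=\sigma(X_s:s\le t)$. The semigroups are $(P_t)$ and $(Q_t)$.

**(1.1) Hypothesis.** (Duality) The process $X$ is in duality, relative to a $\sigma$-finite measure $m^X$, with a Borel right process $\hat X$ that has cadlag paths and infinite lifetime. That is, $\int f\,P_tg\,dm^X=\int g\,\hat P_tf\,dm^X$ for $t>0$ and Borel $f,g\ge0$.

**(1.2) Hypothesis.** (Transition densities) Some jointly Borel function $(x,t,y)\mapsto p_t(x,y)$, with values in $]0,\infty[$, satisfies

$$P_t(x,dy)=p_t(x,y)\,m^X(dy),\qquad \hat P_t(x,dy)=p_t(y,x)\,m^X(dy),\tag{1.3}$$

$$p_{s+t}(x,y)=\int_E p_s(x,z)\,p_t(z,y)\,m^X(dz),\tag{1.4}$$

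for all $s,t>0$ and all $x,y\in E$.

We make the same assumptions about $Y$, with the notation $m^Y$, $\hat Y$, $\hat Q_t$ and $q_t(x,y)$.

**(1.5) Theorem.** [F98; (1.10)] *Assume (1.1) and (1.2) for $X$ and $Y$. Let $T>0$ be such that $P^{x,x}_T=Q^{x,x}_T$ for every $x\in E$. Then the following hold.*

*(a) For every $x\in E$ and $t>0$, the laws $P^x$ and $Q^x$ are equivalent on $\mathcal F_t$, and so are $\hat P^x$ and $\hat Q^x$.*

*(b) There are $\lambda\in\mathbf R$ and Borel functions $\psi,\hat\psi:E\to\,]0,\infty[$, finely continuous for $X$ and $\hat X$ respectively, such that $m^Y=\psi\hat\psi\cdot m^X$ and, for every $x\in E$ and $t>0$,*

$$P_t\psi(x)=e^{\lambda t}\psi(x),\qquad \hat P_t\hat\psi(x)=e^{\lambda t}\hat\psi(x),\tag{1.6}$$

$$Q^x|_{\mathcal F_t}=e^{-\lambda t}\frac{\psi(X_t)}{\psi(X_0)}\,P^x|_{\mathcal F_t},\qquad \hat Q^x|_{\mathcal F_t}=e^{-\lambda t}\frac{\hat\psi(X_t)}{\hat\psi(X_0)}\,\hat P^x|_{\mathcal F_t}.\tag{1.7}$$

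*(c) $P^{x,y}_t=Q^{x,y}_t$ for every $x,y\in E$ and $t>0$.*

**(1.8) Remarks.**

(i) By (1.7), $Q_tf=e^{-\lambda t}\psi^{-1}P_t(\psi f)$. Differentiating at $t=0$ gives the relation $L^Yf=\psi^{-1}L^X(\psi f)-\lambda f$ between the pointwise generators.

(ii) The proof uses the equality $P^{x,x}_T=Q^{x,x}_T$ only through the distributions at one or two times. A further weakening of the hypothesis is given in (3.2).

**(1.9) Theorem.** [F98; (1.16)] *Assume (1.1) and (1.2) for $X$ and $Y$, and let $p_t$ and $q_t$ be separately continuous on $E\times E$ for each $t>0$. If $P^{a,b}_T=Q^{a,b}_T$ for a single triple $(a,T,b)$, then (a), (b) and (c) of Theorem (1.5) hold.*

Besides basic measure theory, the proofs quote two standard facts.

* A Borel function $c:\,]0,\infty[\,\to\,]0,\infty[$ with $c(s+t)=c(s)c(t)$ has the form $e^{-\lambda t}$ [Si20].
* For a right process and $\gamma\ge0$, every $\gamma$-excessive function is finely continuous [S88]. This is needed only for the words "finely continuous" in (b).

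Section 2 draws the consequences of one common bridge. Sections 3 and 4 complete the proofs of (1.5) and (1.9).

## 2. Bridges

Write $m:=m^X$. The abbreviation "a.e." refers to $m$ or to $m\otimes m$.

The bridge law $P^{x,y}_t$ is the probability measure on $\mathcal F_{t-}:=\sigma(X_s:s<t)$ with the following finite-dimensional distributions. We have $X_0=x$, and for $0=s_0<s_1<\dots<s_{n+1}=t$ the vector $(X_{s_1},\dots,X_{s_n})$ has density

$$\frac1{p_t(x,y)}\prod_{i=0}^n p_{s_{i+1}-s_i}(x_i,x_{i+1}),\qquad x_0:=x,\quad x_{n+1}:=y,\tag{2.1}$$

with respect to $m^{\otimes n}$. The law $Q^{x,y}_t$ is defined in the same way from $q$ and $m^Y$. These are the laws constructed in [FPY93] and used in [F98]. We need nothing about them beyond this definition.

*Throughout this section we fix $a,b\in E$ and $\tau>0$ such that $P^{a,b}_{2\tau}=Q^{a,b}_{2\tau}$.* Define strictly positive, finite Borel functions

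$$\psi(x):=\frac{p_\tau(x,b)}{q_\tau(x,b)},\qquad \hat\psi(x):=\frac{p_\tau(a,x)}{q_\tau(a,x)}\cdot\frac{q_{2\tau}(a,b)}{p_{2\tau}(a,b)}.\tag{2.2}$$

The two bridges have the same distribution at time $\tau$. By (2.1) with $n=1$, this says precisely that

$$m^Y=\psi\hat\psi\cdot m.\tag{2.3}$$

The normalized ratio of the transition densities is

$$k_t(x,y):=\frac{\psi(x)\,q_t(x,y)\,\hat\psi(y)}{p_t(x,y)}\in\,]0,\infty[.\tag{2.4}$$

Our goal is to show that $k_t\equiv e^{-\lambda t}$. Directly from (2.2),

$$k_\tau(a,\cdot\,)\ \text{ and }\ k_\tau(\cdot\,,b)\ \text{ are constant functions on }E.\tag{2.5}$$

By (2.3), the $m^{\otimes n}$-density of $(X_{s_1},\dots,X_{s_n})$ under $Q^{x,y}_t$ is (2.1) multiplied by

$$\frac1{k_t(x,y)}\prod_{i=0}^n k_{s_{i+1}-s_i}(x_i,x_{i+1}).\tag{2.6}$$

Indeed, the passage from $m^Y$ to $m$ supplies the factor $\psi(x_i)\hat\psi(x_i)$ at each interior point, and the factors $\psi(x)$ and $\hat\psi(y)$ in (2.6) cancel. Taking $n=2$, we see that if $P^{x,y}_t=Q^{x,y}_t$, and $s,u,v>0$ have sum $t$, then

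$$k_s(x,z)\,k_u(z,w)\,k_v(w,y)=k_t(x,y)\qquad\text{for a.e. }(z,w).\tag{2.7}$$

**(2.8) Lemma.** *(i) For $0<u<\tau$, the function $k_u$ is a.e. constant on $E\times E$.*

*(ii) Let $x,y\in E$ and $s,t>0$. If $k_s(x,\cdot\,)=\alpha$ a.e. and $k_t(\cdot\,,y)=\beta$ a.e., where $\alpha,\beta$ are constants, then $k_{s+t}(x,y)=\alpha\beta$.*

*Proof.* (i) Apply (2.7) to the bridge $(a,2\tau,b)$. With $s=\tau$ and $v=\tau-u$, the first factor is constant by (2.5), so $k_u(z,w)$ is a.e. equal to a function of $w$ alone. With $s=\tau-u$ and $v=\tau$, the third factor is constant, so $k_u(z,w)$ is a.e. equal to a function of $z$ alone. By Fubini's theorem, $k_u$ is a.e. constant.

(ii) Multiply the Chapman–Kolmogorov identity for $q$ by $\psi(x)\hat\psi(y)$, and use (2.3) and (2.4):

$$k_{s+t}(x,y)\,p_{s+t}(x,y)=\int_E k_s(x,z)\,k_t(z,y)\;p_s(x,z)\,p_t(z,y)\,m(dz).$$

By (1.4), the right side equals $\alpha\beta\,p_{s+t}(x,y)$. ∎

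**(2.9) Proposition.** *If $k_t$ is constant on all of $E\times E$ for each $t\in\,]0,\tau[$, then (a), (b) and (c) of Theorem (1.5) hold, with $\psi$ and $\hat\psi$ given by (2.2).*

*Proof.* By (2.8)(ii), if $k_s$ and $k_t$ are constant, then $k_{s+t}$ is constant and equal to their product. Hence every $k_t$, $t>0$, is a constant $c(t)$, and $c(s+t)=c(s)c(t)$. Since $c(t)=k_t(a,b)$ is positive and Borel in $t$, we have $c(t)=e^{-\lambda t}$ for some real $\lambda$. The factor (2.6) is therefore identically $1$, which proves (c).

Formula (2.4) now reads

$$q_t(x,y)=\frac{e^{-\lambda t}\,p_t(x,y)}{\psi(x)\,\hat\psi(y)}\qquad\text{for all }x,y\in E,\ t>0.\tag{2.10}$$

Together with (1.3) and (2.3), this gives

$$Q_t(x,dy)=e^{-\lambda t}\frac{\psi(y)}{\psi(x)}P_t(x,dy),\qquad \hat Q_t(x,dy)=e^{-\lambda t}\frac{\hat\psi(y)}{\hat\psi(x)}\hat P_t(x,dy).\tag{2.11}$$

The left sides have total mass $1$, whence (1.6). When we multiply the kernels (2.11) along a partition of $[0,t]$, the weights telescope. This gives (1.7) on cylinder sets, and hence on $\mathcal F_t$. The densities in (1.7) are strictly positive, so (a) follows.

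Finally, put $\gamma:=\max(\lambda,0)$. By (1.6), $e^{-\gamma t}P_t\psi=e^{(\lambda-\gamma)t}\psi$ increases to $\psi$ as $t\downarrow0$. So $\psi$ is $\gamma$-excessive, and hence finely continuous, for $X$. The same reasoning applies to $\hat\psi$ and $\hat X$. With (2.3), this completes (b). ∎

## 3. Proof of (1.5)

Choose any point $a=b\in E$, put $\tau:=T/2$, and use the notation of section 2.

*Step 1: For every $x\in E$ and $0<s<\tau$, the functions $k_s(x,\cdot\,)$ and $k_s(\cdot\,,x)$ are a.e. constant.*

Apply (2.7) to the bridge $(x,T,x)$, with $u=\tau/2$ and $v=T-s-u$. The middle factor is a.e. constant by (2.8)(i). Hence $k_s(x,z)\,k_v(w,x)$ is a.e. constant in $(z,w)$. Fixing a suitable $w$ by Fubini's theorem, we find that $k_s(x,\cdot\,)$ is a.e. equal to a constant $\alpha_s(x)>0$. Exchanging $s$ and $v$, and fixing $z$ instead, we find that $k_s(\cdot\,,x)$ is a.e. equal to a constant $\beta_s(x)>0$.

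*Step 2: For $0<t<\tau$, the function $k_t$ is constant on all of $E\times E$.*

By Step 1 and (2.8)(ii),

$$k_{r+s}(x,y)=\alpha_r(x)\,\beta_s(y)\qquad\text{for all }x,y\in E\text{ and }r,s\in\,]0,\tau[.\tag{3.1}$$

In particular,

$$\alpha_s(x)\,\beta_{\tau-s}(b)=k_\tau(x,b),\qquad \alpha_{\tau-s}(a)\,\beta_s(y)=k_\tau(a,y).$$

By (2.5), the right sides do not depend on $x$ or $y$. So $\alpha_s$ and $\beta_s$ are constant functions, and (3.1) with $r=s=t/2$ proves the claim.

Proposition (2.9) now yields the theorem. ∎

**(3.2) Remark.** The common bridges need not be closed, nor of equal length. *It suffices that each point of $E$ be the initial point of some common bridge and the terminal point of some common bridge.*

To see this, use any one common bridge to define $k$. Given $x$, apply the argument of Step 1, with $u$ small, to a common bridge starting at $x$. It shows that $k_s(x,\cdot\,)$ is a.e. constant for all small $s$. This property passes from $s$ to $s+u$ whenever $0<u<\tau$: by (2.8)(i), the functions $k_u(\cdot\,,y)$ are a.e. equal to one and the same constant for a.e. $y$, and (2.8)(ii) applies. The property therefore holds for all $s>0$. A common bridge ending at $x$ does the same for $k_s(\cdot\,,x)$, and Step 2 is unchanged.

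## 4. Proof of (1.9)

Use the given bridge in section 2, with $\tau:=T/2$. The functions (2.2) are continuous, so each $k_u$ is separately continuous.

The measure $m$ charges every non-empty open set $U$. Indeed, if $x\in U$, then $P_t(x,U)>0$ for small $t$ by right continuity of paths, and $P_t(x,\cdot\,)\ll m$. Consequently, a continuous function on $E$ that is a.e. equal to a constant is equal to it everywhere.

Let $0<u<\tau$. By (2.8)(i), $k_u=c$ a.e. for some constant $c$. For a.e. $x$ we then have $k_u(x,\cdot\,)=c$ a.e., and hence everywhere. So for every $y$ we have $k_u(\cdot\,,y)=c$ a.e., and hence everywhere. Thus $k_u\equiv c$, and Proposition (2.9) applies. ∎

## References

[BL97] Benjamini, I. and Lee, S.: Conditioned diffusions which are Brownian bridges. *J. Theor. Probab.* **10** (1997) 733–736.

[CL15] Conforti, G. and Léonard, C.: Reciprocal classes of random walks on graphs. arXiv:1505.01323 (2015).

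[F98] Fitzsimmons, P.J.: Markov processes with identical bridges. *Electron. J. Probab.* **3** (1998) 1–12. Item numbers refer to arXiv:math/9803049.

[FPY93] Fitzsimmons, P.J., Pitman, J. and Yor, M.: Markovian bridges: construction, Palm interpretation, and splicing. In *Seminar on Stochastic Processes, 1992*, pp. 101–133. Birkhäuser, Boston, 1993.

[J74] Jamison, B.: Reciprocal processes. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* **30** (1974) 65–86.

[K36] Kolmogorov, A.N.: Zur Theorie der Markoffschen Ketten. *Math. Ann.* **112** (1936) 155–160.

[LRZ14] Léonard, C., Rœlly, S. and Zambrini, J.-C.: Reciprocal processes. A measure-theoretical point of view. *Probab. Surveys* **11** (2014) 237–269.

[S88] Sharpe, M.J.: *General Theory of Markov Processes.* Academic Press, San Diego, 1988.

[Si20] Sierpiński, W.: Sur l'équation fonctionnelle $f(x+y)=f(x)+f(y)$. *Fund. Math.* **1** (1920) 116–122.

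[W86] Wittmann, R.: Natural densities of Markov transition probabilities. *Probab. Theory Related Fields* **73** (1986) 1–10.
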